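\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Av}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the strength of $Q$-polynomial association schemes\\ without a metric structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t$ be the strength of the spherical embedding of a $Q$-polynomial association scheme with first multiplicity $m\geq3$.
We prove that if $t\geq12$, then all inner products other than $\pm1$ are $O(m^{-1/14})$.
Hence $t\leq 11$ holds, with finitely many exceptions, for schemes whose minimum angle is at most a fixed acute angle and for schemes with a sparse relation.
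We also prove that $t=O(\log m)$ for every such scheme.
No $P$-polynomial structure is assumed.
\end{abstract}

\section{Introduction}
A $Q$-polynomial association scheme with first multiplicity $m$ is realized on the unit sphere of $\mathbb{R}^m$ by its idempotent $E_1$, and the resulting set is a spherical design in the sense of Delsarte, Goethals and Seidel \cite{DGS}.
Its strength $t$ is the parameter dual to the girth of a distance-regular graph.
For $m=2$ the polygons have unbounded strength.
For $m\geq3$ the largest known value is $t=11$, attained by the minimal vectors of the Leech lattice, and the basic question is whether $t$ has an absolute bound.

In 1979 and 1980, Bannai and Damerell \cite{BD} obtained such a bound for tight designs.
In 2009, Martin and Williford \cite{MW} proved that each $m\geq 3$ occurs for only finitely many schemes, so $t$ is bounded by some function of $m$.
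Extending work of Munemasa \cite{M}, Suda \cite{Su} expressed $t$ through the Krein numbers and proved $t\leq8$ for schemes which are also $P$-polynomial.
In 2026, Lansdown, Martin, Munemasa, Suda and Tanaka \cite{LMMST} lowered this to the sharp bound $t\leq5$ for such schemes with at least three classes.
Both of the last two proofs depend on the distance-regular graph.

In this paper we give absolute bounds which need no such graph.
Let $m\geq3$, and let $\beta$ be the largest absolute value of an inner product other than $\pm1$ in the embedding.
We prove the following.
\begin{enumerate}
\item If $t\geq12$, then $\beta=O(m^{-1/14})$. So for each $\beta_0>0$, all but finitely many $Q$-polynomial schemes with $\beta\geq\beta_0$ satisfy $t\leq11$ (Theorem~\ref{main}).
The same holds for the schemes $(X,\mathcal{R})$ having a valency $k$ with $1<k<|X|^{1/22}$ (Corollary~\ref{sparse}).
\item If $\beta\geq m^{-1/4+\varepsilon}$, then $t$ is bounded in terms of $\varepsilon$ alone (Theorem~\ref{quarter}).
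\item Every $Q$-polynomial scheme satisfies $t=O(\log m)$ (Theorem~\ref{log}).
\end{enumerate}
We do not obtain an absolute bound for all $Q$-polynomial schemes.
The case which remains open is that of nearly orthogonal configurations whose dimension is exponentially large in $t$.

As in \cite{Su}, we look at the derived designs.
We show that at the first place where the Krein numbers differ from those of the sphere, the difference is at least an inverse power of $m$, with exponent independent of $t$.
A variance identity transfers this difference to every derived design, and a derived design of large strength can accommodate it only if the corresponding inner product is small (Section~3).
When $t$ is much larger than $\log m$, the same difference forces $|X|$ to be close to the size of a tight design (Section~4), and this is incompatible with the prime divisors which $|X|$ must have (Section~5).

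\section{Preliminaries}
For the standard facts on association schemes used here, see \cite{BI}.
Throughout, $(X,\mathcal{R})$ is a symmetric association scheme with class $d$, adjacency matrices $A_i$ and valencies $k_i$.
It is $Q$-polynomial with respect to the ordering $E_0,\ldots,E_d$ of its primitive idempotents.
We put $m_j=\operatorname{rank}E_j$ and assume $m=m_1\geq3$.
We identify $X$ with the subset of $S^{m-1}$ whose Gram matrix is $\frac{|X|}{m}E_1$, and number the relations so that their inner products are $1=\alpha_0>\alpha_1>\cdots>\alpha_d$.
The strength $t\geq 2$ is the largest integer such that $X$ is a spherical $t$-design. We put
$$s=\lfloor t/2\rfloor,\qquad \beta=\max\{|\alpha_i| : \alpha_i\neq\pm1\}.$$
The symbol $\Av$ denotes an average, and $\Av_y$ is the average over $y\in X$.

Let $a_j,b_j,c_j$ be the Krein numbers $a_j^*,b_j^*,c_j^*$ divided by $m$. Thus $a_j+b_j+c_j=1$ and $m_jb_j=m_{j+1}c_{j+1}$.
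Define polynomials $\varphi_0=1,\varphi_1,\ldots,\varphi_d$ by
\begin{align}\label{rec}
\tau\varphi_j(\tau)=b_j\varphi_{j+1}(\tau)+a_j\varphi_j(\tau)+c_j\varphi_{j-1}(\tau).
\end{align}
For $j=d$ this relation holds at $\tau=\alpha_0,\ldots,\alpha_d$, with $b_d=0$.
We have $\varphi_j(1)=1$ and $|\varphi_j(\alpha_i)|\leq1$. The leading coefficient of $\varphi_j$ is $1/B_j$, where $B_j=b_0b_1\cdots b_{j-1}\leq 1$. Moreover
\begin{align}\label{idem}
E_j(x,y)=\frac{m_j}{|X|}\varphi_j(\ip xy),\qquad A_iE_j=k_i\varphi_j(\alpha_i)E_j,
\end{align}
and therefore
\begin{align}\label{conv}
\Av_y\,\varphi_i(\ip xy)\varphi_j(\ip yz)=\frac{\delta_{ij}}{m_j}\varphi_j(\ip xz).
\end{align}
The polynomial functions on $X$ of degree at most $j$ form the image of $E_0+\cdots+E_j$. In particular
\begin{align}\label{dim}
m_0+\cdots+m_j\leq\binom{m+j}{j}.
\end{align}
Let $\nu$ be the probability measure with mass $k_i/|X|$ at $\alpha_i$. Then $\int\varphi_i\varphi_j\,d\nu=\delta_{ij}/m_j$.

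Let $\mu$ and $\mu'$ be the distributions of one coordinate of a uniform point of $S^{m-1}$ and of $S^{m-2}$, respectively.
Their odd moments vanish, and their even moments are
\begin{align}\label{mom}
\mu_{2r}=\frac{(2r-1)!!}{m(m+2)\cdots(m+2r-2)},\qquad
\mu'_{2r}=\frac{(2r-1)!!}{(m-1)(m+1)\cdots(m+2r-3)}.
\end{align}
The set $X$ is a spherical $n$-design if and only if $\nu$ and $\mu$ have the same moments up to degree $n$ \cite{DGS}.

Let $G_k$ and $G'_k$ be the Gegenbauer polynomials, orthogonal for $\mu$ and $\mu'$ respectively, with value $1$ at $1$.
Then $\int G_k^2\,d\mu=1/h_k$, where $h_k$ is the dimension of the space $\mathrm{Harm}_k$ of homogeneous harmonic polynomials of degree $k$ on $\mathbb{R}^m$, and
\begin{align}\label{grec}
\tau G_k=\hat b_kG_{k+1}+\hat c_kG_{k-1},\qquad \hat c_k=\frac{k}{m+2k-2},\qquad \hat b_k=1-\hat c_k\geq\frac12 .
\end{align}
We have $h_k\hat b_k=h_{k+1}\hat c_{k+1}$, and $1/m\leq\hat c_k\leq k/m$ for $k\geq1$.
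We write $1/\hat B_k$ and $1/B'_k$ for the leading coefficients of $G_k$ and $G'_k$, so that $2^{-k}\leq \hat B_k\leq1$.
Each power of $\tau$ is a non-negative combination of the $G'_k$.
We shall use Laplace's formula and its binomial inverse,
\begin{align}
G_k(\tau)&=\sum_{r}\binom{k}{2r}\tau^{k-2r}(\tau^2-1)^r\mu'_{2r},\label{laplace}\\
(\tau^2-1)^r\mu'_{2r}&=\sum_{k=0}^{2r}\binom{2r}{k}(-\tau)^{2r-k}G_k(\tau).\label{inverse}
\end{align}
The next lemma is a form of one half of \cite[Theorem~3.1]{Su}.

\begin{lemma}\label{head}
We have $d\geq s$, and $\varphi_j=G_j$, $m_j=h_j$ for $0\leq j\leq s$.
\end{lemma}
\begin{proof}
The measures $\nu$ and $\mu$ define the same inner product on polynomials of degree at most $s$.
So $\nu$ has more than $s$ atoms, and the two systems of orthogonal polynomials and their norms agree up to degree $s$.
\end{proof}

For $k\geq0$ define $\gamma_{k,j}=m_j\int G_k\varphi_j\,d\nu$. Then
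\begin{align}\label{gamma}
G_k(\alpha_i)=\sum_{j=0}^d\gamma_{k,j}\varphi_j(\alpha_i),\qquad \gamma_{k,j}\geq0,\qquad \sum_{j=0}^d\gamma_{k,j}=1.
\end{align}
The inequalities hold because the matrix $(G_k(\ip xy))_{x,y\in X}$ is positive semidefinite. See \cite{K} for their use as feasibility conditions.

\section{Derived designs of $Q$-polynomial association schemes}
We first show that the scheme cannot stay very close to the sphere beyond degree $s$.

\begin{lemma}\label{gap}
There exists $k\in\{s+1,s+2\}$ such that $\gamma_{k,s}\geq 1/(2m^2)$.
\end{lemma}
\begin{proof}
Put $n=s+1\geq2$.
We have $\gamma_{n,j}=0$ for $j>n$ by degree, and for $j<s$ because $X$ is a $2s$-design.
Hence $G_n=\theta\varphi_n+(1-\theta)\varphi_s$ on the support of $\nu$, where $0\leq\theta\leq1$, and $\theta=0$ if $d=s$.
If $1-\theta\geq1/(4m)$, we take $k=n$. So assume $1-\theta<1/(4m)$. In particular $d\geq n$.

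Give $\mathrm{Harm}_n$ the inner product of $L^2(S^{m-1})$, and let $M$ be the symmetric operator on it with $\ip{Y}{MY}=\Av_yY(y)^2$.
Its trace is $h_n$, and its non-zero eigenvalues are those of
$$\frac{h_n}{|X|}\bigl(G_n(\ip xy)\bigr)_{x,y\in X}=\lambda E_n+\lambda'E_s,\qquad \lambda=\frac{\theta h_n}{m_n},\quad \lambda'=\frac{(1-\theta)h_n}{h_s}.$$
The gradient embeds $\mathrm{Harm}_n$ in $(\mathrm{Harm}_s)^m$, so $h_n\leq mh_s$ and $\lambda'<1/4$.
By the trace, $\lambda$ is the largest eigenvalue of $M$.

Suppose that $M$ has no eigenvalue less than $1/4$.
Then $\lambda'=0$ and $M=\lambda I$, so $\theta=\lambda=1$ and $m_n=h_n$.
This gives $\int G_nG_s\,d\nu=0$ and $\int G_n^2\,d\nu=1/h_n$.
Hence $X$ is a $2n$-design, contrary to $2n>t$.
So $M$ has a unit eigenvector $Y$ with eigenvalue less than $1/4$.

Let $D_{ab}=\xi_a\partial_b-\xi_b\partial_a$, where the $\xi_a$ are the coordinates of $\mathbb{R}^m$.
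Then $D_{ab}Y\in\mathrm{Harm}_n$ and $\sum_{a<b}\|D_{ab}Y\|^2=n(n+m-2)$. On the sphere, Lagrange's identity gives
$$|\nabla Y|^2=n^2Y^2+\sum_{a<b}(D_{ab}Y)^2 .$$
The left side has degree $2s$, so its averages over $S^{m-1}$ and over $X$ agree. Therefore
$$n^2+n(n+m-2)\leq \frac{n^2}{4}+\lambda n(n+m-2).$$
It follows that $\lambda\geq1+\frac{3n}{4(n+m-2)}\geq1+\frac{3}{2m}$, and hence
$$h_n\int G_n^2\,d\nu\geq\theta\lambda\geq\Bigl(1-\frac1{4m}\Bigr)\Bigl(1+\frac3{2m}\Bigr)\geq1+\frac1m .$$
Now expand $\int\tau G_nG_s\,d\nu$ by (\ref{grec}) in two ways. Since $\int G_nG_{s-1}\,d\nu=0$, we obtain
$$\hat b_n\int G_{n+1}G_s\,d\nu+\frac{\hat c_n}{h_s}=\hat b_s\int G_n^2\,d\nu .$$
Multiplying by $h_s$ gives $\hat b_n\gamma_{n+1,s}=\hat c_n\bigl(h_n\int G_n^2\,d\nu-1\bigr)\geq1/m^2$. So we may take $k=n+1$.
\end{proof}

Fix $x\in X$ and $i$ with $\alpha=\alpha_i\neq\pm1$.
For $y\in R_i(x)$ write $y=\alpha x+\sqrt{1-\alpha^2}\,y'$. The points $y'$ form the derived design in $S^{m-2}$.
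Let $w=\ip{y'}{z'}$, where $y,z$ are independent and uniform in $R_i(x)$.
Then $\ip yz=\alpha^2+(1-\alpha^2)w$, and $\Av G'_r(w)\geq0$ for all $r$.
By Gegenbauer's addition formula \cite[Chapter~9]{AAR},
$$G_k\bigl(\alpha^2+(1-\alpha^2)w\bigr)=\sum_{r=0}^k\lambda_{k,r}G'_r(w),\qquad \lambda_{k,r}\geq0,\quad \lambda_{k,0}=G_k(\alpha)^2.$$
Comparing the two highest coefficients, and using the parity of $G_k$ and $G'_k$, we get
\begin{align}\label{top}
\lambda_{k,k}=(1-\alpha^2)^k\frac{B'_k}{\hat B_k},\qquad
\lambda_{k,k-1}=k\alpha^2(1-\alpha^2)^{k-1}\frac{B'_{k-1}}{\hat B_k}.
\end{align}
The following lemma expresses the failure of the derived design to be a $k$-design as a variance. Its last assertion was obtained for small strengths in \cite[Section~4]{Su}.

\begin{lemma}\label{variance}
For every $k\geq1$,
\begin{align}\label{var}
\sum_{r=1}^k\lambda_{k,r}\,\Av G'_r(w)=\sum_{j=0}^d\gamma_{k,j}\bigl(\varphi_j(\alpha)-G_k(\alpha)\bigr)^2 .
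\end{align}
In particular the derived design is a spherical $s$-design.
\end{lemma}
\begin{proof}
The $(x,x)$-entry of $A_iE_jA_i=k_i^2\varphi_j(\alpha)^2E_j$ gives $\Av\varphi_j(\ip yz)=\varphi_j(\alpha)^2$.
By (\ref{gamma}), the left side of (\ref{var}) is therefore
$$\Av G_k(\ip yz)-G_k(\alpha)^2=\sum_j\gamma_{k,j}\varphi_j(\alpha)^2-\Bigl(\sum_j\gamma_{k,j}\varphi_j(\alpha)\Bigr)^2,$$
which is the right side.
If $k\leq s$, then $\gamma_{k,k}=1$ and the right side vanishes. All terms on the left are non-negative and $\lambda_{k,k}>0$, so $\Av G'_k(w)=0$.
\end{proof}

Combining the two lemmas, we obtain the following bound.

\begin{theorem}\label{angle}
If $t\geq12$, then
$$\beta\leq 5\,s^{1/4}\,m^{-(\lfloor s/2\rfloor-2)/(2s)}\leq 5\,(s/m)^{1/4}\,m^{5/(4s)} .$$
\end{theorem}
\begin{proof}
Put $g=\lfloor s/2\rfloor$ and let $\alpha=\alpha_i\neq\pm1$. We claim that
\begin{align}\label{claim}
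\alpha^{2s}\leq32(s+3)\,8^s\,m^2\,(s/m)^g .
\end{align}
This is clear if $s>m$. If $s\leq m$ and $\alpha^2<4(s+1)/m$, then $\alpha^{2s}\leq(8s/m)^s$ and it is clear again.
So assume $\alpha^2\geq4(s+1)/m$, and let $k$ be as in Lemma~\ref{gap}.

We first bound the left side of (\ref{var}). Only the terms with $s<r\leq k$ can be non-zero.
For such $r$, since $|w|\leq1$ and the derived design is an $s$-design,
$$B'_r\,\Av G'_r(w)\leq\Av w^r\leq\Av w^{2g}=\mu'_{2g}\leq\Bigl(\frac{g}{m-1}\Bigr)^g\leq\Bigl(\frac sm\Bigr)^g .$$
By (\ref{top}), the left side of (\ref{var}) is at most
\begin{align}\label{upper}
(k+1)2^k(1-\alpha^2)^2(s/m)^g\leq(s+3)\,2^{s+4}(1-|\alpha|)^2(s/m)^g .
\end{align}

Next put $a=|\alpha|$ and $\rho_j=G_{j+1}(a)/G_j(a)$. We show that $a/2\leq\rho_j\leq a$ for $0\leq j\leq s+1$.
Indeed $\rho_0=a$, and for $j\geq1$ we have $\hat b_j\rho_j=a-\hat c_j/\rho_{j-1}$ with $\hat c_j\leq a^2/4$.
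By induction the right side lies between $a/2$ and $a-\hat c_ja=\hat b_ja$, as required.
Hence
$$|G_s(\alpha)-G_k(\alpha)|\geq G_s(a)-G_k(a)\geq(1-a)(a/2)^s .$$
Since $\varphi_s=G_s$, the term $j=s$ on the right side of (\ref{var}) is at least $(1-a)^2(a/2)^{2s}/(2m^2)$.
Comparison with (\ref{upper}) proves (\ref{claim}).

The theorem follows on taking $2s$-th roots, because $\sqrt8\,(32(s+3))^{1/(2s)}<5$ for $s\geq6$, and $(s-1)/2\leq g\leq s/2$.
\end{proof}

Small inner products force large valencies. The product in the next proof is the generalized Larman--Rogers--Seidel ratio of \cite{N}.

\begin{lemma}\label{valency}
If $\beta\leq1/3$ and $\alpha_i\neq\pm1$, then $k_i\geq\bigl(\frac{1-\beta}{2\beta}\bigr)^{d-2}$.
\end{lemma}
\begin{proof}
The polynomial $f=\prod_{j\neq0,i}(\tau-\alpha_j)$ has degree $d-1$, so $\int f\varphi_d\,d\nu=0$. That is, $f(1)+k_i\varphi_d(\alpha_i)f(\alpha_i)=0$. Hence
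$$k_i\geq\prod_{j\neq0,i}\frac{1-\alpha_j}{|\alpha_i-\alpha_j|}.$$
A factor with $\alpha_j=-1$ is at least $1$, and every other factor is at least $(1-\beta)/(2\beta)\geq1$.
\end{proof}

\section{An upper bound for $|X|$}
The following inequalities hold for the Krein numbers of any $Q$-polynomial scheme.
They are three-point positivity conditions in the spirit of \cite{BV}.
The tensors in the proof are, up to scalars, the columns of the matrices used by Greaves and Zhu \cite[Section~3]{GZ} to prove that the multiplicities are log-concave.

\begin{lemma}\label{binomial}
There exist $\sigma_0,\ldots,\sigma_d\geq0$ such that
$$\frac1{B_k}=\sum_{r=0}^k\binom kr\sigma_r\qquad(0\leq k\leq d).$$
If $d\geq s+2$, then $\sigma_{s+1}+\sigma_{s+2}\geq 1/(2m^2(s+2))$.
\end{lemma}
\begin{proof}
Fix $x\in X$ and define symmetric tensors
$$T_k=\frac{m_k}{B_k}\,\Av_y\,\varphi_k(\ip xy)\,y^{\otimes k}\in(\mathbb{R}^m)^{\otimes k}.$$
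Since $\tau^k-B_k\varphi_k$ has degree less than $k$, (\ref{conv}) gives $\ip{T_k}{z^{\otimes k}}=\varphi_k(\ip xz)$ for $z\in X$. Hence $\|T_k\|^2=1/B_k$.

Contract one factor of $T_k$ with $x$ and apply (\ref{rec}).
The terms containing $\varphi_k$ and $\varphi_{k+1}$ vanish, because $y^{\otimes(k-1)}$ has degree $k-1$.
As $m_kc_k/B_k=m_{k-1}/B_{k-1}$, the result is $T_{k-1}$.
Now write $\mathbb{R}^m=\mathbb{R}x\oplus x^\perp$ in each of the $k$ factors.
The component of $T_k$ which lies in $x^\perp$ in $r$ given positions, and in $\mathbb{R}x$ in the others, has the same norm as the projection of $T_r$ to $(x^\perp)^{\otimes r}$.
Let $\sigma_r$ be the square of this norm. The components are mutually orthogonal, so the first assertion follows.

By (\ref{laplace}), $1/\hat B_k=\sum_r\binom kr\mu'_r$. By Lemma~\ref{head}, $\sigma_r=\mu'_r$ for $r\leq s$.
Let $k\leq d$ be as in Lemma~\ref{gap}. Leading coefficients in (\ref{gamma}) give $B_k/\hat B_k=\gamma_{k,k}\leq1-\gamma_{k,s}$. Therefore
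$$(s+2)(\sigma_{s+1}+\sigma_{s+2})\geq\sum_{r=s+1}^k\binom kr\sigma_r\geq\frac1{B_k}-\frac1{\hat B_k}\geq\gamma_{k,s}\geq\frac1{2m^2}.\qedhere$$
\end{proof}

We now consider the range
\begin{align}\label{range}
C_0\log m\leq s\leq\delta m,
\end{align}
where $C_0$ is a sufficiently large and $\delta>0$ a sufficiently small absolute constant. Put $L=\log(m/s)$.
In this range both $s\geq C_0$ and $L\geq\log(1/\delta)$ are large.
The constants implied by $O(\cdot)$ will not depend on $C_0$ or $\delta$.

\begin{proposition}\label{size}
Assume (\ref{range}). Then $\log|X|\leq1.1\,sL+O(s)$ and $d=O(s)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{angle} we have $\beta\leq10(s/m)^{1/4}\leq1/10$.
Put $l=\lfloor1.1s\rfloor$. We claim that
\begin{align}\label{card}
|X|\leq3\binom{m+l}{l}.
\end{align}
If $d\leq l$, this follows from (\ref{dim}). So let $d>l$.
We have $\binom l{s+1}\geq\binom l{s+2}$, and the integer $n=l-s-2$ satisfies $s/10-3\leq n\leq l/11$.
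Thus $\binom l{s+2}=\binom ln\geq(l/n)^n\geq11^{s/10-3}$, and Lemma~\ref{binomial} gives
$$B_l\leq2m^2(s+2)\,11^{3-s/10}.$$

Let $1>\zeta_1>\cdots>\zeta_l$ be the zeros of $\varphi_l$, so that $B_l=\prod_j(1-\zeta_j)$.
Between two zeros of an orthogonal polynomial there is a point of the support. Hence $\zeta_j<\alpha_1\leq1/10$ for $j\geq2$, and
$$1-\zeta_1\leq B_l\,(10/9)^{1.1s}\leq2\cdot11^3m^2(s+2)\exp(-0.12s)\leq\frac12 .$$
Let $f=\varphi_l/(\tau-\zeta_1)$. Then $\int(\tau-\zeta_1)f^2\,d\nu=0$. Since $1$ is the only point of the support larger than $\alpha_1$,
$$(\zeta_1-\alpha_1)\int f^2\,d\nu=\int(\tau-\alpha_1)f^2\,d\nu\leq\frac{(1-\alpha_1)f(1)^2}{|X|}.$$
Expanding $f$ in $\varphi_0,\ldots,\varphi_{l-1}$ and applying the Cauchy--Schwarz inequality, we get $f(1)^2\leq(m_0+\cdots+m_{l-1})\int f^2\,d\nu$.
As $(1-\alpha_1)/(\zeta_1-\alpha_1)<3$, (\ref{card}) follows from (\ref{dim}).

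The first assertion follows from (\ref{card}) and $\binom{m+l}l\leq(3(m+l)/l)^l$.
By Lemma~\ref{valency}, $\log|X|\geq\log k_1\geq(d-2)(L/4-O(1))$, which gives the second.
\end{proof}

\section{Prime divisors of $|X|$}
In this section we assume $t\geq12$.
The first lemma uses the Galois argument of \cite{MW} and \cite{BNS}.

\begin{lemma}\label{rational}
Each $\alpha_i^2$ is rational.
\end{lemma}
\begin{proof}
Suzuki \cite{Sz} proved that if $m>2$ and $d\geq6$, then any other $Q$-polynomial ordering begins in one of the following ways:
$$E_0,E_2,E_4;\qquad E_0,E_d,E_1;\qquad E_0,E_d,E_2;\qquad E_0,E_{d-1},E_2 .$$
Here $d\geq s\geq6$.
An automorphism of the splitting field, applied entrywise, takes $E_0,\ldots,E_d$ to a $Q$-polynomial ordering with the same sequence of ranks.
Since $m_2=h_2>m$, the first two possibilities cannot occur, so $E_2$ is fixed.
Thus $\varphi_2(\alpha_i)=(m\alpha_i^2-1)/(m-1)$ is rational.
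\end{proof}

Let $N_i$ be the denominator of $\alpha_i^2$ in lowest terms, and put $q=\lceil\log_2(m+2s)\rceil$.
For a prime $p$, let $v_p$ be the $p$-adic valuation, extended to the splitting field.
Put $\epsilon_2=1$, and $\epsilon_p=0$ for odd $p$.
If $u,u+2,\ldots,u+2r-2$ are positive integers not exceeding $m+2s$, then
\begin{align}\label{prog}
v_p\bigl(u(u+2)\cdots(u+2r-2)\bigr)\leq v_p(r!)+\log_p(m+2s)+\epsilon_pr .
\end{align}
Indeed, for odd $p$ at most $\lfloor r/p^j\rfloor+1$ of the factors are divisible by $p^j$, and none is if $p^j>m+2s$.
For $p=2$ and $u$ even, the same count applies after halving each factor.

By (\ref{idem}) and Lemma~\ref{head}, the numbers $k_iG_k(\alpha_i)$ with $k\leq s$ are eigenvalues of $A_i$. Hence they are algebraic integers.

\begin{lemma}\label{denominator}
Assume $s\geq4q$. If $p$ divides $N_i$, then $v_p(k_i)\geq\frac s4v_p(N_i)-\epsilon_ps$.
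Consequently $N_i\leq16\,k_i^{4/s}$.
\end{lemma}
\begin{proof}
We have $\tau^s=\sum_kf_kG_k(\tau)$, where $k$ runs over $0\leq k\leq s$ with $k\equiv s\pmod2$, and
$$f_k=h_k\binom sr\frac{r!}{2^{s-r}\,m(m+2)\cdots(m+2r-2)},\qquad r=\frac{s+k}2;$$
see \cite[Section~2]{Su}. By (\ref{prog}), $v_p(f_k)\geq-q-\epsilon_ps$. Therefore
$$v_p(k_i)-\frac s2v_p(N_i)=v_p(k_i\alpha_i^s)\geq-q-\epsilon_ps .$$
Since $q\leq\frac s4v_p(N_i)$, the first assertion follows. Taking the product over $p$ gives $N_i^{s/4}\leq2^sk_i$.
\end{proof}

The next proof begins with the nearest-neighbour argument of \cite{MW}.

\begin{proposition}\label{linear}
For each $\delta>0$, the strength of the schemes with $s\geq\delta m$ is bounded in terms of $\delta$.
\end{proposition}
\begin{proof}
Since $m\leq s/\delta$, we may assume that $s$ is so large that $s\geq4q$.
Let $r$ be the minimum distance of $X$. The open balls of radius $r/2$ around the points of $R_1(x)$ are disjoint and lie in a ball of radius $3r/2$, so $k_1\leq3^m$.
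By Lemma~\ref{denominator}, $N_1\leq16\cdot3^{4/\delta}$.
As $\alpha_1^2\leq1-1/N_1$, the distance $r$ is bounded below in terms of $\delta$. Hence $|X|\leq C_1^m$ for some $C_1=C_1(\delta)$.
By Lemma~\ref{denominator} again, $N_i\leq16\,C_1^{4/\delta}$ for all $i$.
So the $\alpha_i$ lie in a finite set depending only on $\delta$, and $s\leq d$ is bounded.
\end{proof}

We return to the range (\ref{range}), in which $q\leq s/100$.
Following the idea of Bannai and Damerell \cite{BD}, we examine the primes dividing the integers near $m$.
Call a prime $p$ \emph{large} if $p>2s+1$. A large prime divides at most one integer in $[m-1,m+2s]$.
Call a large prime \emph{exceptional} if it divides at least $s/10$ of the numbers $N_0,\ldots,N_d$. Put
$$U_1=\{m+2j-1: q\leq j<\lfloor s/2\rfloor\},\qquad U_2=\{m+2j:0\leq j<0.9s\}.$$

\begin{lemma}\label{divide}
Assume (\ref{range}). Let $u\in U_1\cup U_2$, and let $p$ be a large prime which divides $u$ and is not exceptional. Then $v_p(|X|)\geq v_p(u)$.
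\end{lemma}
\begin{proof}
First let $u\in U_1$, and note that $v_p(u)\leq q$. We show that
\begin{align}\label{each}
v_p\bigl(k_i(1-\alpha_i^2)^q\bigr)\geq v_p(u)\qquad(0\leq i\leq d).
\end{align}
If $p$ divides $N_i$, the left side is at least $(s/4-q)v_p(N_i)\geq q$ by Lemma~\ref{denominator}.
If $v_p(1-\alpha_i^2)\geq1$, it is again at least $q$.
Otherwise $v_p(\alpha_i)\geq0$ and $v_p(1-\alpha_i^2)=0$.
Then (\ref{inverse}) with $r=\lfloor s/2\rfloor$ shows that $v_p(k_i\mu'_{2r})\geq0$, while $v_p(\mu'_{2r})=-v_p(u)$ by (\ref{mom}). This proves (\ref{each}).
Since $X$ is a $2q$-design,
$$\sum_{i=0}^dk_i(1-\alpha_i^2)^q=|X|\int(1-\tau^2)^q\,d\mu=|X|\prod_{j=0}^{q-1}\frac{m+2j-1}{m+2j}.$$
None of the numerators or denominators in the product equals $u$, so none is divisible by $p$. Hence $v_p(|X|)\geq v_p(u)$.

Next let $u=m+2j\in U_2$, and suppose that $e=v_p(u)-v_p(|X|)>0$.
Let $I$ be the set of $i$ such that $p$ divides $N_i$, and put $n=|I|$. As $n<s/10$, we have $j+1+n\leq s$.
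Define $S_r=\sum_{i\in I}k_i\alpha_i^{2r}$.
For $j<r\leq s$, the sum $\sum_{i=0}^dk_i\alpha_i^{2r}=|X|\mu_{2r}$ has valuation $-e$ by (\ref{mom}), and its terms with $i\notin I$ are integral at $p$.
Hence
\begin{align}\label{pole}
v_p(S_r)=-e\qquad(j<r\leq s).
\end{align}
Write $\prod_{i\in I}(1-z/\alpha_i^2)=1+\eta_1z+\cdots+\eta_nz^n$. Then $v_p(\eta_r)\geq1$ for all $r\geq 1$.
This polynomial vanishes at $z=\alpha_i^2$ for $i\in I$, so
$$S_{j+1}=-\eta_1S_{j+2}-\cdots-\eta_nS_{j+1+n}.$$
By (\ref{pole}) the right side has valuation greater than $-e$ and the left side has valuation $-e$, a contradiction.
\end{proof}

\begin{theorem}\label{log}
There is an absolute constant $C$ such that every $Q$-polynomial association scheme with $m\geq3$ satisfies $t\leq C\log m$.
\end{theorem}
\begin{proof}
By Proposition~\ref{linear}, it suffices to show that (\ref{range}) is impossible for some absolute constants $C_0$ and $\delta$. Assume (\ref{range}).

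Let $U$ be $U_1$ or $U_2$, and put $r=|U|\leq s$.
By (\ref{prog}), the primes which are not large contribute at most $2^r\,r!\,(m+2s)^{\pi(2s+1)}$ to $\prod_{u\in U}u$, where $\pi$ counts primes.
We have $\pi(2s+1)=O(s/\log s)$ and $\log m=L+\log s$.
So the logarithm of the contribution of the large primes is at least
$$rL-O(s)-O(sL/\log s).$$

By Lemma~\ref{denominator} and Proposition~\ref{size},
$$\frac s{10}\sum_{p\text{ exceptional}}\log p\leq\sum_{i=0}^d\log N_i\leq(d+1)\log\bigl(16|X|^{4/s}\bigr)=O(sL).$$
Thus there are $O(L/\log s)$ exceptional primes.
Each divides at most one element of $U_1\cup U_2$, and so contributes at most $m+2s$ to the product of these elements.
Since $\log m\leq s$, the logarithm of their total contribution is $O(sL/\log s)$.

By Lemma~\ref{divide}, the remaining part of this product divides $|X|$.
As $|U_1|+|U_2|\geq0.48s+0.9s$, we obtain
$$1.38\,sL-O(s)-O(sL/\log s)\leq\log|X|\leq1.1\,sL+O(s).$$
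Hence $0.28\leq O(1/L)+O(1/\log s)$, which is false when $\delta$ is small enough and $C_0$ is large enough.
\end{proof}

\section{Absolute bounds for the strength}
Theorem~\ref{log} controls the factor $s^{1/4}$ in Theorem~\ref{angle}. This leads to our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every $Q$-polynomial association scheme with $m\geq3$ and $t\geq12$ satisfies $\beta\leq Cm^{-1/14}$.
In particular, for each $\beta_0>0$, all but finitely many $Q$-polynomial association schemes with $m\geq3$ and $\beta\geq\beta_0$ satisfy $t\leq11$.
\end{theorem}
\begin{proof}
The number $(\lfloor s/2\rfloor-2)/(2s)$ equals $1/12$ for $s=6$ and $1/14$ for $s=7$, and it is at least $1/9$ for $s\geq8$.
Since $s=O(\log m)$, the first assertion follows from Theorem~\ref{angle}.
If $t\geq12$ and $\beta\geq\beta_0$, then $m\leq(C/\beta_0)^{14}$.
By \cite{MW}, there are only finitely many $Q$-polynomial schemes for each $m\geq3$.
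\end{proof}

\begin{corollary}\label{sparse}
All but finitely many $Q$-polynomial association schemes with $m\geq3$ which have a valency $k_i$ with $1<k_i<|X|^{1/22}$ satisfy $t\leq11$.
\end{corollary}
\begin{proof}
Let $t\geq12$ and $k_i>1$. Then $d\geq6$ and $\alpha_i\neq\pm1$.
If $m$ exceeds an absolute constant, then Theorem~\ref{main}, Lemma~\ref{valency} and (\ref{dim}) give
$$k_i\geq\Bigl(\frac{m^{1/14}}{3C}\Bigr)^{2d/3}\geq(m+1)^{d/22}\geq|X|^{1/22}.$$
The remaining values of $m$ account for finitely many schemes by \cite{MW}.
\end{proof}

\begin{theorem}\label{quarter}
For each $\varepsilon>0$ there is a constant $t_0(\varepsilon)$ such that every $Q$-polynomial association scheme with $m\geq3$ and $\beta\geq m^{-1/4+\varepsilon}$ satisfies $t\leq t_0(\varepsilon)$.
\end{theorem}
\begin{proof}
We may assume $s\geq\max\{6,5/(2\varepsilon)\}$.
Theorem~\ref{angle} then gives $m^{\varepsilon/2}\leq5s^{1/4}$.
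Since $s=O(\log m)$, this bounds $m$, and hence $t$, in terms of $\varepsilon$.
\end{proof}

\begin{remark}
(1) The minimal vectors of the Leech lattice have $t=11$ and $\beta=1/2$.
Theorem~\ref{main} shows that, up to similarity, only finitely many spherical $12$-designs in dimensions at least $3$ can be embeddings of $Q$-polynomial schemes and contain two vectors at $60^\circ$.

(2) The Hermitian dual polar graphs $[{}^2\!A_{2d-1}(2)]$ give infinitely many schemes with $t=5$ and $\beta=1/2$; see \cite{M,LMMST}.
So the number $11$ in Theorem~\ref{main} cannot be replaced by a number less than $5$. We do not know the best value.

(3) If there were a sequence of $Q$-polynomial schemes with $m\geq3$ and $t\to\infty$, then it would satisfy $m\geq\exp(t/C)$ and $\beta\leq m^{-1/4+o(1)}$ by Theorems~\ref{log} and~\ref{quarter}.
Our arguments do not exclude such a sequence.
\end{remark}

\end{document}
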